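\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ow}{\overline{\omega}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
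\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bLam}{\bm{\Lambda}}
\newcommand{\bSig}{\bm{\Sigma}}
\newcommand{\bGam}{\bm{\Gamma}}
\newcommand{\bPi}{\bm{\Pi}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Joint Mutual Information Statistics of IRS-aided MIMO Channels: A Short Proof of the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The secrecy rate of a multiple-input multiple-output (MIMO) link aided by an intelligent reflecting surface (IRS) is a signed sum of dependent mutual informations (MIs) of double-scattering channels. Zhang and Song obtained a joint central limit theorem (CLT) for these MIs, with closed-form mean and covariance, through a long resolvent computation. In this paper, we give a short and self-contained proof. Each MI is written as the log-determinant of a block matrix that is affine in the fading matrices. The fading matrices are then grown from zero as Brownian motions while a deterministic shift is switched off. Up to an error of order $1/M$, where $M$ is the number of transmit antennas, the MI equals its deterministic approximation plus a martingale, and the covariance follows from one $4\times4$ Riccati equation. The mean, the covariance and the characteristic function are obtained together, each with error $\BO(1/M)$.
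\end{abstract}

\section{Introduction}

An intelligent reflecting surface (IRS) lets the designer of a multiple-input multiple-output (MIMO) system shape the channel in favor of a legitimate user and against an eavesdropper. The analysis of such a system is complicated in two ways. Each end-to-end channel contains a product of two random matrices, and the channels of different receivers have a factor in common. The ergodic secrecy rate (ESR) and the secrecy outage probability (SOP) are therefore governed by the joint law of several dependent mutual informations (MIs). Zhang and Song~\cite[Theorem~1]{ZS} showed that this law is asymptotically Gaussian and based their secrecy analysis on that central limit theorem (CLT). Our purpose is to prove their CLT by a simpler argument. We begin with the available proofs and with the sources of our method.

\subsection{CLTs for the Mutual Information}

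For one Kronecker-correlated hop, Hachem \emph{et al.}~\cite{HKLNP} proved the CLT by Gaussian integration by parts and the Poincar\'e--Nash inequality. For double-scattering channels, a deterministic approximation of the MI was given in~\cite{HCD}. The fluctuations of a single MI were studied in~\cite{Zheng} for uncorrelated factors by free probability, in~\cite{ZYS} by the Bai--Silverstein method, and in~\cite{ZS0} by the tools of~\cite{HKLNP}. The same tools were later used in~\cite{Zhuang} for a bivariate CLT over two-hop channels with relay noise.

The proof in~\cite{ZS} extends~\cite{ZS0} and imports its first-order estimates. It differentiates the characteristic function with respect to a noise level and integrates by parts in both random factors. This leads to five families of trace functionals, whose evaluations are stated in~\cite[Lemma~3]{ZS} with a reference to~\cite{ZS0} for the method. Fifteen resulting terms are then regrouped into the derivative of the claimed covariance.

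\subsection{Linearization and Dynamical Methods}

The devices we use are known in other settings. Replacing a polynomial in random matrices by a linear block matrix is the linearization trick of~\cite{HT}. It was applied to fluctuations in~\cite{DMB,BCDF}, and in~\cite{BCDF} the covariance is expressed through the logarithm of an operator of fixed size. Brownian motion was used to prove CLTs for a spin-glass free energy by Comets and Neveu~\cite{CN}, and for Gaussian matrices by Cabanal-Duvillard~\cite{CD} and Guionnet~\cite{Gui}.

Closest to our argument is the method of characteristics, in which a deterministic parameter moves so as to cancel the It\^o drift of a resolvent; see von Soosten and Warzel~\cite{vSW}. Cipolloni, Erd\H{o}s and Schr\"oder~\cite{CES} applied it to products of two resolvents. Cipolloni and Landon~\cite[Section~5.1]{CL} followed a log-determinant along characteristics, obtaining a martingale and a drift that is quadratic in the resolvent error. We borrow these ideas, but no result of these papers is used. Our contributions are as follows.

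1) We construct a linearization of the double-scattering MI and a path that joins the deterministic approximation to the true channel. A positivity argument keeps the linearization uniformly invertible along the path, even for singular correlation matrices.

2) We deduce the joint CLT from It\^o's formula and two applications of Gronwall's inequality. No prior approximation of the mean or of the resolvent is needed. The fixed-point equations are never differentiated, their stability is never analyzed, and there is no integration over the noise level.

3) We identify each covariance as minus the logarithm of a $4\times4$ determinant. This gives the formula of~\cite{ZS} for the channels considered there. It also shows how the formula must be written when two MIs share the receiver-side fading but have unrelated scattering matrices.

\textit{Paper Organization:} Section~\ref{sec_model} describes the model and Section~\ref{sec_clt} states the CLTs. Section~\ref{sec_sec} records the consequence for the ESR and SOP, and Section~\ref{sec_con} concludes. The complete proof of the main theorem is in Appendix~\ref{app_main}.

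\textit{Notations:} Matrices and vectors are in bold. We write $\bA^H$ for the conjugate transpose, $\adj\bA$ for the adjugate, $\|\cdot\|$ for the spectral or Euclidean norm, and $\jmath=\sqrt{-1}$. For a square matrix of any size, $\tau(\bA)=\frac1M\Tr\bA$. The bracket (quadratic covariation) of continuous martingales is $\langle m,m'\rangle_t$, and $\langle m\rangle_t=\langle m,m\rangle_t$. The standard normal distribution function is $\Phi$. Logarithms are natural. The letter $c$ and the constants in $\BO(\cdot)$ are deterministic and independent of the dimensions.

\section{System Model}
\label{sec_model}

\subsection{Channel Model}

Fix an integer $K$ and noise levels $z_1,\dots,z_K>0$. The $k$-th channel and its MI are
\begin{equation}
\label{model}
\bH_k=\bR_k^{\frac12}\bX_k\bB_k\bY\bT_k^{\frac12},\qquad
C_k=\log\det(z_k\bI_{N_k}+\bH_k\bH_k^H).
\end{equation}
The matrices $\bR_k\in\mathbb{C}^{N_k\times N_k}$ and $\bT_k\in\mathbb{C}^{M\times M}$ are deterministic and positive semi-definite. The scattering matrix $\bB_k\in\mathbb{C}^{L\times L}$, denoted by $\bS_k^{+/2}$ in~\cite{ZS}, is deterministic and otherwise arbitrary. We put $\bS_k=\bB_k^H\bB_k$.

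The fading matrices $\bX_k\in\mathbb{C}^{N_k\times L}$ and $\bY\in\mathbb{C}^{L\times M}$ have independent $\mathcal{CN}(0,\frac1L)$ and $\mathcal{CN}(0,\frac1M)$ entries, respectively. Some of the $\bX_k$ may coincide, and the distinct ones are independent of each other and of $\bY$. Let $\epsilon_{k,l}=1$ if $\bX_k=\bX_l$, and $\epsilon_{k,l}=0$ otherwise.

\subsection{Problem Formulation}

Once the transmit covariance matrices are absorbed into the $\bT_k$, the secrecy rates of~\cite{ZS} take the form
\begin{equation}
\label{rate}
R_{\bu}=\sum_{k=1}^K u_k\,(C_k-N_k\log z_k).
\end{equation}
A wiretap system has $\bu=(1,-1)^T$ and independent $\bX_1,\bX_2$. A system with artificial noise has $\bu=(1,-1,-1,1)^T$, with $\bX_1=\bX_2$ for the user and $\bX_3=\bX_4$ for the eavesdropper. The problem is to find the asymptotic joint law of $C_1,\dots,C_K$.

\subsection{Assumptions and Preliminary Results}

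We let $M\to\infty$ under the assumptions of~\cite{ZS}.

\textbf{Assumption 1.} The ratios $L/M$ and $N_k/M$ are bounded above and away from zero.

\textbf{Assumption 2.} The norms $\|\bR_k\|$, $\|\bS_k\|$ and $\|\bT_k\|$ are bounded.

\textbf{Assumption 3.} The traces $\tau(\bR_k)$, $\tau(\bS_k)$ and $\tau(\bT_k)$ are bounded away from zero.

From \textbf{A.3} we only use that the three matrices are nonzero.

\subsubsection{Deterministic approximation}
Let $(\delta_k,\omega_k,\ow_k)$ be a positive solution of
\begin{equation}
\label{fix}
\delta_k=\frac1L\Tr\bR_k\bG_{R,k},\qquad
\omega_k=\tau(\bS_k\bG_{S,k}),\qquad
\ow_k=\tau(\bT_k\bG_{T,k}),
\end{equation}
where
\[
\bG_{R,k}=\Big(z_k\bI+\frac{M\omega_k\ow_k}{L\delta_k}\bR_k\Big)^{-1},\qquad
\bG_{S,k}=\Big(\frac1{\delta_k}\bI+\ow_k\bS_k\Big)^{-1},\qquad
\bG_{T,k}=(\bI+\omega_k\bT_k)^{-1}.
\]
Divide the second equation by $\delta_k$ and take $(\delta_k,\omega_k/\delta_k,\ow_k)$ as the unknowns. The three right-hand sides are then continuous and positive on $[0,\infty)^3$, and largest at the origin. Hence a positive solution exists by Brouwer's theorem, and every positive solution satisfies
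\begin{equation}
\label{apriori}
\delta_k\le\frac{N_k\|\bR_k\|}{Lz_k},\qquad
\frac{\omega_k}{\delta_k}\le\frac LM\|\bS_k\|,\qquad
\ow_k\le\|\bT_k\|.
\end{equation}
Uniqueness will not be needed. Define
\begin{equation}
\label{Cbar}
\overline C_k=\log\det\Big(z_k\bI+\frac{M\omega_k\ow_k}{L\delta_k}\bR_k\Big)
+\log\det(\bI+\delta_k\ow_k\bS_k)+\log\det(\bI+\omega_k\bT_k)-2M\omega_k\ow_k .
\end{equation}

\subsubsection{Probabilistic tools}
Besides It\^o's formula and Gronwall's inequality, we use the following textbook facts~\cite{RY}. Let $m$ be a real continuous local martingale on $[0,1]$ with $m(0)=0$ and $\langle m\rangle_1\le v$, where $v>0$ is deterministic. Then $m$ is a martingale and, for $x>0$,
\begin{equation}
\label{tools}
\Prob\Big(\sup_{t\le1}m(t)\ge x\Big)\le e^{-\frac{x^2}{2v}},\qquad
\E\sup_{t\le1}m(t)^4\le 16v^2,\qquad
\E\, e^{\jmath m(1)+\frac12\langle m\rangle_1}=1 .
\end{equation}
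The first and third come from exponential martingales. The second follows by integrating the first for $\pm m$.

\section{Asymptotic Joint MI Distribution}
\label{sec_clt}

The quantities that enter the covariance are collected in Table~\ref{tab}.

\begin{table}[!htbp]
\centering
\caption{Quantities in the Covariance.}
\label{tab}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{cc|cc}
\toprule
Notation & Expression & Notation & Expression\\
\midrule
$\nu_{R,k,l}$ & $\frac1L\Tr\bR_k\bG_{R,k}\bR_l\bG_{R,l}$ &
$\nu_{T,k,l}$ & $\tau(\bT_k\bG_{T,k}\bT_l\bG_{T,l})$\\
$\nu_{S,k,l}$ & $\tau(\bS_k\bG_{S,k}\bS_l\bG_{S,l})$ &
$\widetilde\nu_{S,k,l}$ & $\tau(\bB_k\bG_{S,k}\bB_k^H\bB_l\bG_{S,l}\bB_l^H)$\\
$\nu_{S,I,k,l}$ & $\tau(\bB_k^H\bB_l\bG_{S,l}\bG_{S,k})$ &
$\Delta_{S,k,l}$ & $1-\nu_{S,k,l}\nu_{T,k,l}$\\
\midrule
$\Delta_{k,l}$ &
\multicolumn{3}{c}{$\displaystyle 1-\frac{M\ow_k\ow_l\,\nu_{R,k,l}\,\widetilde\nu_{S,k,l}}{L\delta_k\delta_l}
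-\frac{M\nu_{R,k,l}\,|\nu_{S,I,k,l}|^2\,\nu_{T,k,l}}{L\delta_k^2\delta_l^2\Delta_{S,k,l}}$}\\[2mm]
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}
\label{main}
(Joint CLT for double-scattering channels; cf.~\cite[Theorem~1]{ZS}) Suppose that \textbf{A.1}--\textbf{A.3} hold. For large $M$, the $K\times K$ matrix $\bM$ with entries
\begin{equation}
\label{covM}
[\bM]_{k,l}=
\begin{cases}
-\log\Delta_{S,k,l}-\log\Delta_{k,l}, & \bX_k=\bX_l,\\
-\log\Delta_{S,k,l}, & \text{otherwise},
\end{cases}
\end{equation}
is well defined and bounded. For every fixed $\bu\in\mathbb{R}^K$,
\begin{equation}
\label{cf}
\E\exp\Big(\jmath\sum_{k=1}^Ku_k(C_k-\overline C_k)\Big)=e^{-\frac12\bu^T\bM\bu}+\BO\Big(\frac1M\Big).
\end{equation}
Moreover,
\begin{equation}
\label{moments}
\E C_k=\overline C_k+\BO\Big(\frac1M\Big),\qquad
\cov(C_k,C_l)=[\bM]_{k,l}+\BO\Big(\frac1M\Big).
\end{equation}
\end{theorem}
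\begin{proof}
See Appendix~\ref{app_main}.
\end{proof}

\begin{remark}
\label{rem_conv}
Since $\bM$ varies with the dimensions, (\ref{cf}) is the precise form of the statement that $(C_k-\overline C_k)_{k\le K}$ is asymptotically $\mathcal N(\mathbf 0,\bM)$. By L\'evy's continuity theorem, the vector converges in distribution to $\mathcal N(\mathbf 0,\bM_\infty)$ along any subsequence on which $\bM\to\bM_\infty$. In fact $\bM$ is well defined and positive semi-definite in every dimension. To see this, replace $\bR_k,\bB_k,\bT_k$ by their Kronecker products with $\bI_n$, which leaves (\ref{fix}) and Table~\ref{tab} unchanged, and apply the theorem as $n\to\infty$.
\end{remark}

\begin{remark}
In~\cite[Table~I]{ZS}, whose product $\bS_k^-\bS_l^+$ we read as $\bB_k^H\bB_l$, the quantity $\Delta_{k,l}$ has $\nu_{S,k,l}$ and $\nu_{S,I,k,l}^2$ in place of our $\widetilde\nu_{S,k,l}$ and $|\nu_{S,I,k,l}|^2$. The two versions agree if $\bB_k=\bB_l$, and also if $\bB_k$ and $\bB_l$ are Hermitian. In the systems of~\cite{ZS}, both $\bX_k$ and $\bB_k$ are attached to a receiver, so $\bX_k=\bX_l$ implies $\bB_k=\bB_l$ and (\ref{covM}) is exactly the covariance stated there.

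For unrestricted $\bB_k$, both changes are necessary. Take $\bX_1=\bX_2$, $z_1=z_2$, $N_k=L=M$ and $\bR_k=\bT_k=\bI$. If $\bB_1=\bI$ and $\bB_2=\jmath\bI$, then $C_1=C_2$, although $\nu_{S,I,1,2}^2=-\nu_{S,I,1,1}^2$. If $\bS_1=\bS_2$ is a projection of rank $L/2$ and $\bB_1^H\bB_2=\mathbf 0$, then $\bX_1\bB_1$ and $\bX_1\bB_2$ are independent. Thus $\Delta_{1,2}$ must be $1$, although $\nu_{S,1,2}$ is a positive constant.
\end{remark}

The argument also covers the case in which the link to the IRS is deterministic. Let $\bT_k$ now be $L\times L$, normalize the entries of $\bX_k$ to have variance $\frac1M$, and put $D_k=\log\det(z_k\bI+\bR_k^{1/2}\bX_k\bT_k\bX_k^H\bR_k^{1/2})$. Let $\alpha_k,\overline\alpha_k>0$ solve $\alpha_k=\tau(\bR_k\bL_{R,k})$ and $\overline\alpha_k=\tau(\bT_k\bL_{T,k})$, where $\bL_{R,k}=(z_k\bI+\overline\alpha_k\bR_k)^{-1}$ and $\bL_{T,k}=(\bI+\alpha_k\bT_k)^{-1}$.

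\begin{theorem}
\label{single}
(Joint CLT for single-hop channels; cf.~\cite[Theorem~2]{ZS}) Under \textbf{A.1}--\textbf{A.3}, Theorem~\ref{main} holds for $D_1,\dots,D_K$ with centering $\overline D_k=-\log\det\bL_{R,k}-\log\det\bL_{T,k}-M\alpha_k\overline\alpha_k$ and covariance
\[
[\bM]_{k,l}=-\log\big(1-\epsilon_{k,l}\,\tau(\bR_k\bL_{R,k}\bR_l\bL_{R,l})\,\tau(\bT_k\bL_{T,k}\bT_l\bL_{T,l})\big).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app_single}.
\end{proof}

\section{Ergodic Secrecy Rate and Secrecy Outage Probability}
\label{sec_sec}

Let $\overline R_{\bu}$ be given by (\ref{rate}) with $\overline C_k$ in place of $C_k$.

\begin{proposition}
Under \textbf{A.1}--\textbf{A.3}, the ESR satisfies $\max(\E R_{\bu},0)=\max(\overline R_{\bu},0)+\BO(1/M)$. If $\liminf\bu^T\bM\bu>0$, then the SOP satisfies
\[
\sup_{x\in\mathbb R}\Big|\Prob(R_{\bu}<x)-\Phi\Big(\frac{x-\overline R_{\bu}}{\sqrt{\bu^T\bM\bu}}\Big)\Big|\longrightarrow0 .
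\]
\end{proposition}
\begin{proof}
The first claim follows from (\ref{moments}). Every subsequence has a further subsequence on which $\bM$ converges, so $(R_{\bu}-\overline R_{\bu})/\sqrt{\bu^T\bM\bu}$ converges to $\mathcal N(0,1)$ by Remark~\ref{rem_conv}. The distribution functions converge uniformly because $\Phi$ is continuous.
\end{proof}

\section{Conclusion}
\label{sec_con}

We proved the joint CLT for the MIs of double-scattering channels by following one block matrix along a Brownian path. Each part of the theorem has a direct meaning on this path. The fixed-point equations say that the drift of the resolvent vanishes at time zero. The deterministic approximation is the initial log-determinant plus its constant drift, and the covariance is the integrated trace of the solution of a Riccati equation. As in~\cite{ZS}, the fading is Gaussian and the noise levels are fixed.

\appendices

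\section{The Proof of Theorem~\ref{main}}
\label{app_main}

We may assume that all $N_k$ equal $N=\max_kN_k$. Indeed, padding $\bR_k$ with zeros and $\bX_k$ with new independent rows adds $(N-N_k)\log z_k$ to both $C_k$ and $\overline C_k$, and changes neither (\ref{fix}) nor Table~\ref{tab}. We drop the index $k$ when only one channel is involved.

\subsection{The Interpolation}

Realize the fading as $\bX_k=\sqrt{M/L}\,\bU_k(1)$ and $\bY=\bV(1)$. Here the entries of $\bU_k(t)$ and $\bV(t)$ are complex Brownian motions started at $0$, with $\dd x\,\dd\bar x=\dd t/M$ and $\dd x\,\dd x=0$. They are independent, except that $\bU_k=\bU_l$ when $\epsilon_{k,l}=1$.

We use block matrices with four blocks of sizes $N,L,L,M$. Let $\bPi_a$ be the projection onto block $a$, and pair the blocks by $1'=2$, $2'=1$, $3'=4$, $4'=3$. With $\widehat\bR=\frac{M}{Lz}\bR$, put
\[
\bA=\begin{bmatrix}\widehat\bR&0&0&0\\0&0&-\bB&0\\0&\bB^H&0&0\\0&0&0&\bT\end{bmatrix},\qquad
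\bW=\begin{bmatrix}0&\bU&0&0\\-\bU^H&0&0&0\\0&0&0&\bV\\0&0&-\bV^H&0\end{bmatrix},\qquad
\bSig=\sum_{a=1}^4\sigma_a\bPi_a ,
\]
where $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(\omega\ow/\delta,\ \delta,\ \ow,\ \omega)$. The norms of $\bA$ and $\bSig$ are bounded, by \textbf{A.1}, \textbf{A.2} and (\ref{apriori}). For $0\le t\le1$, define
\begin{equation}
\bZ(t)=(1-t)\bSig+\bW(t),\qquad \bLam(t)=\bI+\bA\bZ(t),\qquad \bQ(t)=\bLam(t)^{-1}\bA .
\end{equation}
Invertibility is shown in Lemma~\ref{lem_bound} below. At the two ends of the path,
\[
\bLam(0)=\begin{bmatrix}\bI+\sigma_1\widehat\bR&0&0&0\\0&\bI&-\ow\bB&0\\0&\delta\bB^H&\bI&0\\0&0&0&\bI+\omega\bT\end{bmatrix},\qquad
\bLam(1)=\begin{bmatrix}\bI&\widehat\bR\bU&0&0\\0&\bI&0&-\bB\bV\\-\bB^H\bU^H&0&\bI&0\\0&0&-\bT\bV^H&\bI\end{bmatrix}.
\]
Eliminating the last three blocks of $\bLam(1)$ leaves the Schur complement $\bI+\widehat\bR\bU\bB\bV\bT\bV^H\bB^H\bU^H$. Comparison with (\ref{model}) and (\ref{Cbar}) gives
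\begin{equation}
\label{ends}
\log\det\bLam(1)=C-N\log z,\qquad \log\det\bLam(0)=\overline C-N\log z+2M\omega\ow .
\end{equation}
Multiplying by $\bLam(0)$, one checks that
\begin{equation}
\label{Q0}
\bQ(0)=\begin{bmatrix}\frac ML\bR\bG_R&0&0&0\\0&\frac{\ow}{\delta}\bB\bG_S\bB^H&-\frac1\delta\bB\bG_S&0\\0&\frac1\delta\bG_S\bB^H&\bS\bG_S&0\\0&0&0&\bT\bG_T\end{bmatrix}.
\end{equation}
The fixed-point equations (\ref{fix}) therefore say that
\begin{equation}
\label{fix2}
\tau\big(\bPi_{a'}\bQ(0)\big)=\sigma_a,\qquad a=1,\dots,4 .
\end{equation}

\subsection{A Uniform Bound}

Let $\rho$ be the first time at which $\max_k\|\bW_k(t)\|$ reaches a constant $\kappa$, with $\rho=1$ if this does not happen before time $1$. We choose $\kappa$ by the usual net argument~\cite[Chapter~4]{Ver}. The unit sphere of $\mathbb{C}^n$ has a $\frac14$-net of at most $9^{2n}$ points, and $\|\bU\|\le2\max\operatorname{Re}\bx^H\bU\by$ with $\bx,\by$ ranging over such nets. Each $\operatorname{Re}\bx^H\bU(t)\by$ is a martingale with bracket $t/(2M)$, and the same holds for $\bV$. By (\ref{tools}) and \textbf{A.1}, a large enough constant $\kappa$ gives
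\begin{equation}
\label{stop}
\Prob(\rho<1)\le(K+1)\,9^{2(N+L+M)}e^{-M\kappa^2/4}\le e^{-M}.
\end{equation}
From now on, processes are considered on $[0,\rho]$. A process is \emph{bounded} if its norm there is at most a constant.

\begin{lemma}
\label{lem_bound}
On $[0,\rho]$, we have $\det\bLam(t)>0$, and $\bLam^{-1}$ and $\bQ$ are bounded.
\end{lemma}
\begin{proof}
Let $\bv$ be a unit vector, and put $\bw=\bZ\bv$, $\by=\bLam\bv=\bv+\bA\bw$ and $\eta=\|\by\|^{1/2}$. We must bound $\eta$ from below, so assume that $\eta\le1$. The matrix $\bW$ and the middle part of $\bA$ are skew-Hermitian, and $\|\bw\|\le c$. Hence
\[
(1-t)\bv^H\bSig\bv+\bw_1^H\widehat\bR\bw_1+\bw_4^H\bT\bw_4=\operatorname{Re}\bw^H\by\le c\eta^2,
\]
where subscripts denote blocks. For $\bF\succeq0$ we have $\|\bF\bx\|^2\le\|\bF\|\,\bx^H\bF\bx$. Thus $(1-t)\bSig\bv$, $\widehat\bR\bw_1$ and $\bT\bw_4$ have norm $\BO(\eta)$. The same then holds, line by line, for
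\begin{align*}
\bv_1&=\by_1-\widehat\bR\bw_1, & \bv_4&=\by_4-\bT\bw_4,\\
\bw_2&=(1-t)\sigma_2\bv_2-\bU^H\bv_1, & \bw_3&=(1-t)\sigma_3\bv_3+\bV\bv_4,\\
\bv_3&=\by_3-\bB^H\bw_2, & \bv_2&=\by_2+\bB\bw_3 .
\end{align*}
So $1=\|\bv\|\le c\eta$, which bounds $\bLam^{-1}$ and $\bQ$.

Conjugation by $\diag(\bI,-\bI,\bI,-\bI)$ maps $\bA$ to $\bA^H$ and $\bZ$ to $\bZ^H$. Hence $\det\bLam=\det(\bI+\bA^H\bZ^H)=\det\bLam^H$ is real. It is continuous, nonzero and positive at $t=0$, so it stays positive.
\end{proof}

Call a continuous process $\xi$ \emph{negligible} if $\E\sup_{t\le\rho}\|\xi(t)\|^4=\BO(M^{-4})$. This property is preserved by sums, by multiplication with bounded processes, and by integration in time. We have two ways of establishing it.
\begin{itemize}
\item[(a)] If $\bF$ is bounded, continuous and adapted, then $\int_0^t\tau(\bF\,\dd\bW)$ is negligible. Indeed, its real and imaginary parts have brackets at most $M^{-3}\int_0^\rho\Tr\bF\bF^H\dd s=\BO(M^{-2})$, and (\ref{tools}) applies.
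\item[(b)] If $\|\xi(t)\|\le c\int_0^t\|\xi(s)\|\,\dd s+\|\zeta(t)\|$ with $\zeta$ negligible, then $\xi$ is negligible. Indeed, Gronwall's inequality gives $\sup\|\xi\|\le e^c\sup\|\zeta\|$ on each path.
\end{itemize}

\subsection{The MI as a Martingale}

For a pair $k,l$, let $\bJ$ be the $4\times4$ matrix with $J_{12}=J_{21}=\epsilon_{k,l}$, $J_{34}=J_{43}=1$, and zeros elsewhere. An entry of $\dd\bU_k$ or $\dd\bV$ has a nonzero product only with its own conjugate. For matrices $\bF$ and $\widetilde\bF$, this gives the multiplication rules
\begin{align}
\dd\bW_k\,\bF\,\dd\bW_l&=-\sum_{a,b}J_{ab}\,\tau(\bPi_b\bF)\,\bPi_a\,\dd t,\label{rule1}\\
\Tr(\bF\,\dd\bW_k)\,\Tr(\widetilde\bF\,\dd\bW_l)&=-\sum_{a,b}J_{ab}\,\tau(\bPi_a\bF\bPi_b\widetilde\bF)\,\dd t.\label{rule2}
\end{align}
For one channel, define the errors
\[
e_a(t)=\tau\big(\bPi_{a'}\bQ(t)\big)-\sigma_a,\qquad \bE(t)=\sum_ae_a(t)\bPi_a .
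\]
Rule (\ref{rule1}) with $k=l$ reads $\dd\bW\,\bQ\,\dd\bW=-(\bSig+\bE)\,\dd t$. Since $\dd\bZ=\dd\bW-\bSig\,\dd t$, the matrix $\bSig$ cancels in It\^o's formula for $\bQ$:
\begin{equation}
\label{dQ}
\dd\bQ=-\bQ\,\dd\bZ\,\bQ+\bQ\,\dd\bW\,\bQ\,\dd\bW\,\bQ=-\bQ\,(\dd\bW+\bE\,\dd t)\,\bQ .
\end{equation}

\begin{lemma}
\label{lem_err}
The process $\bE$ is negligible. So is $\int_0^t\tau(\bF\,\dd\bQ)$ for every bounded, continuous and adapted $\bF$.
\end{lemma}
\begin{proof}
By (\ref{dQ}),
\[
\int_0^t\tau(\bF\,\dd\bQ)=-\int_0^t\tau(\bQ\bF\bQ\,\dd\bW)-\int_0^t\tau(\bQ\bF\bQ\bE)\,\dd s .
\]
The first term is negligible by (a), and the second has modulus at most $c\int_0^t\|\bE\|\,\dd s$. For $\bF=\bPi_{a'}$, the left-hand side is $e_a(t)$ by (\ref{fix2}). Since $\|\bE\|=\max_a|e_a|$, (b) shows that $\bE$ is negligible. The same display then gives the claim for general $\bF$.
\end{proof}

Define the martingale
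\[
m(t)=\int_0^t\Tr(\bQ\,\dd\bW).
\]
It\^o's formula for the log-determinant gives
\begin{equation}
\label{dlog}
\begin{aligned}
\dd\log\det\bLam&=\Tr(\bQ\,\dd\bZ)-\tfrac12\Tr(\bQ\,\dd\bW\,\bQ\,\dd\bW)
=\dd m+\tfrac12\Tr\big(\bQ(\bE-\bSig)\big)\dd t\\
&=\dd m+\frac M2\sum_a(e_{a'}+\sigma_{a'})(e_a-\sigma_a)\,\dd t
=\dd m+M(e_1e_2+e_3e_4-2\omega\ow)\,\dd t ,
\end{aligned}
\end{equation}
because the terms linear in the $e_a$ cancel and $\sigma_1\sigma_2=\sigma_3\sigma_4=\omega\ow$. Being the martingale part of a real process, $m$ is real.

Put $r=C-\overline C-m(\rho)$. On the event $\{\rho=1\}$, (\ref{ends}) and (\ref{dlog}) give the exact identity
\[
r=M\int_0^1(e_1e_2+e_3e_4)\,\dd t .
\]
By Lemma~\ref{lem_err}, this event contributes $\BO(M^{-2})$ to $\E r^2$. Also, $\E r^4$ grows at most polynomially in $M$, since $0\le C-N\log z\le z^{-1}\Tr\bH\bH^H$, $\overline C=\BO(M)$, and $\E m(\rho)^4=\BO(1)$ by (a). By (\ref{stop}) and the Cauchy--Schwarz inequality, the contribution of $\{\rho<1\}$ is exponentially small. Therefore
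\begin{equation}
\label{rep}
C_k-\overline C_k=m_k(\rho)+r_k,\qquad \E r_k^2=\BO(M^{-2}).
\end{equation}

\subsection{The Evaluation of $\langle m_k,m_l\rangle$}

Fix $k$ and $l$, possibly equal, and define the bounded $4\times4$ matrices $\bGam(t)$ and $\bP(t)$ by
\[
\Gamma_{ab}(t)=\tau\big(\bPi_a\bQ_k(t)\bPi_b\bQ_l(t)\big),\qquad \bP(t)=\bI_4+t\,\bJ\bGam(0).
\]
Note that $\bP$ is deterministic. By (\ref{rule2}),
\begin{equation}
\label{bracket}
\dd\langle m_k,m_l\rangle_t=-\Tr(\bJ\bGam)\,\dd t ,
\end{equation}
so the bracket is bounded.

\begin{lemma}
\label{lem_ric}
The process $\det\bP(t)-e^{-\langle m_k,m_l\rangle_t}$ is negligible.
\end{lemma}
\begin{proof}
By (\ref{dQ}) and (\ref{rule1}), the cross term in It\^o's product rule for $\Gamma_{ab}$ is
\[
\tau\big(\bPi_a\bQ_k\,\dd\bW_k\,(\bQ_k\bPi_b\bQ_l)\,\dd\bW_l\,\bQ_l\big)=-\sum_{p,q}\Gamma_{ap}J_{pq}\Gamma_{qb}\,\dd t .
\]
Hence $\bGam$ satisfies the perturbed Riccati equation
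\[
\dd\bGam=-\bGam\bJ\bGam\,\dd t+\dd\bN,\qquad
\dd N_{ab}=\tau(\bPi_b\bQ_l\bPi_a\,\dd\bQ_k)+\tau(\bPi_a\bQ_k\bPi_b\,\dd\bQ_l).
\]
The matrix $\bD(t)=\bGam(t)\bP(t)-\bGam(0)$ vanishes at $t=0$ and satisfies
\[
\dd\bD=-\bGam\bJ\bD\,\dd t+(\dd\bN)\bP .
\]
The process $\int_0^t(\dd\bN)\bP$ is negligible by Lemma~\ref{lem_err}, so $\bD$ is negligible by (b).

Now $\dot\bP=\bJ\bGam(0)=\bJ\bGam\bP-\bJ\bD$. Jacobi's formula $\frac{\dd}{\dd t}\det\bP=\Tr(\dot\bP\adj\bP)$, which does not require invertibility, and (\ref{bracket}) yield
\[
\frac{\dd}{\dd t}\Big(e^{\langle m_k,m_l\rangle_t}\det\bP\Big)=-e^{\langle m_k,m_l\rangle_t}\Tr(\bJ\bD\adj\bP).
\]
The right-hand side is negligible. Integrate from $0$ to $t$ and multiply by the bounded process $e^{-\langle m_k,m_l\rangle_t}$.
\end{proof}

It remains to compute $\det\bP(1)$. We omit the indices $k,l$ from $\epsilon$ and from the quantities of Table~\ref{tab}. By (\ref{Q0}), the only entries $g_{ab}=\Gamma_{ab}(0)$ that can be nonzero are
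\[
g_{11}=\frac ML\nu_R,\qquad g_{22}=\frac{\ow_k\ow_l}{\delta_k\delta_l}\widetilde\nu_S,\qquad g_{33}=\nu_S,\qquad g_{44}=\nu_T,\qquad
g_{32}=\overline{g_{23}}=-\frac{\nu_{S,I}}{\delta_k\delta_l}.
\]
Thus
\begin{equation}
\label{det}
\det\bP(1)=\det\begin{bmatrix}1&\epsilon g_{22}&\epsilon g_{23}&0\\ \epsilon g_{11}&1&0&0\\0&0&1&g_{44}\\0&g_{32}&g_{33}&1\end{bmatrix}
=(1-\epsilon g_{11}g_{22})(1-g_{33}g_{44})-\epsilon g_{11}g_{44}|g_{32}|^2 .
\end{equation}
The bracket is bounded and $\Prob(\rho=1)\to1$. By Lemma~\ref{lem_ric}, the deterministic number (\ref{det}) therefore lies between two positive constants for large $M$.

For $\epsilon=0$, this number is $\Delta_S$. The bounds on $\Delta_S$ hold for every pair $k,l$, since we may apply the argument to two channels with the same deterministic data as $k$ and $l$ but independent $\bX$'s. For $\epsilon=1$, the number is $\Delta_S\Delta$, so $\Delta$ also lies between positive constants. Hence $\bM$ is well defined and bounded, and $[\bM]_{k,l}=-\log\det\bP(1)$ in both cases. The logarithm is Lipschitz away from zero, so Lemma~\ref{lem_ric} and (\ref{stop}) give
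\begin{equation}
\label{conc}
\E\big|\langle m_k,m_l\rangle_\rho-[\bM]_{k,l}\big|=\BO(1/M).
\end{equation}

\subsection{Convergence of the Characteristic Function}

Let $\mu(t)=\sum_ku_km_k(\min(t,\rho))$ and $v=\bu^T\bM\bu$. Both $\langle\mu\rangle_1$ and $v$ are bounded. By the last identity in (\ref{tools}) and by (\ref{conc}),
\[
\big|e^{v/2}\,\E e^{\jmath\mu(1)}-1\big|
=\Big|\E\Big[e^{\jmath\mu(1)}\big(e^{v/2}-e^{\langle\mu\rangle_1/2}\big)\Big]\Big|
\le c\,\E\big|v-\langle\mu\rangle_1\big|=\BO(1/M).
\]
By (\ref{rep}), replacing $\mu(1)$ with $\sum_ku_k(C_k-\overline C_k)$ changes $\E e^{\jmath\mu(1)}$ by at most $\sum_k|u_k|\,\E|r_k|=\BO(1/M)$. This proves (\ref{cf}). Finally, $\E m_k(\rho)=0$ and $\E[m_k(\rho)m_l(\rho)]=\E\langle m_k,m_l\rangle_\rho$. Together with (\ref{rep}), (\ref{conc}) and the Cauchy--Schwarz inequality, these identities give (\ref{moments}). \hfill$\square$

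\section{The Proof of Theorem~\ref{single}}
\label{app_single}

Repeat Appendix~\ref{app_main} with only the first two blocks of $\bW$, and with
\[
\bX_k=\bU_k(1),\qquad \bA=\diag(z^{-1}\bR,\bT),\qquad (\sigma_1,\sigma_2)=(\overline\alpha,\alpha).
\]
The matrix $\bSig$ is bounded because $\alpha\le\tau(\bR)/z$ and $\overline\alpha\le\tau(\bT)$. We have $\bQ(0)=\diag(\bR\bL_R,\bT\bL_T)$, so (\ref{fix2}) holds. The endpoint values in (\ref{ends}) become $D-N\log z$ and $\overline D-N\log z+M\alpha\overline\alpha$. In Lemma~\ref{lem_bound}, $\bA\succeq0$ gives $\|\bA\bw\|=\BO(\eta)$ directly, and hence $\|\bv\|=\BO(\eta)$. The drift in (\ref{dlog}) becomes $M(e_1e_2-\alpha\overline\alpha)$, so (\ref{rep}) holds for $D_k-\overline D_k$. The matrices $\bJ$, $\bGam$ and $\bP$ are now $2\times2$, and $\det\bP(1)=1-\epsilon g_{11}g_{22}$ gives the stated covariance. The other steps are unchanged. \hfill$\square$

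\end{document}
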